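\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,cmll,stmaryrd}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\den}[1]{\llbracket #1\rrbracket}
\newcommand{\pat}[1]{\langle #1\rangle}
\newcommand{\lin}{\multimap}
\newcommand{\E}{\mathrm{E}}
\newcommand{\nf}{\mathrm{nf}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inj}{\mathrm{in}}
\newcommand{\Ax}{\mathsf{ax}}
\newcommand{\Neg}{\mathsf{neg}}
\newcommand{\Pos}{\mathsf{pos}}
\newcommand{\Cop}{\mathsf{cop}}

\title{The Isomorphisms of Linear Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

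\begin{abstract}
We settle the decision problem for isomorphism of formulas in propositional linear logic. In the full logic, classical or intuitionistic, isomorphism is \emph{undecidable}, and the standard laws are incomplete: for instance, $\oc 0\otimes\top$ is isomorphic to $0$. For formulas without additive units, the standard laws (associativity, commutativity, unit, distributivity and the Seely laws) are \emph{complete}, and isomorphism is decidable in exponential time. This covers multiplicative-exponential linear logic, and the same proof recovers the known theorem for the multiplicative-additive fragment. The argument rests on the decomposition of the exponentials into adjoints, and on a categorical model built from cut-free proofs.

\emph{2020 Math.~Subj.~Class.} 03F52, 03F07, 03G30.
\end{abstract}

\tableofcontents

\section{Introduction}

Linear logic \cite{Girard} splits conjunction and disjunction into a multiplicative version ($\otimes$, $\parr$) and an additive version ($\with$, $\oplus$). The exponentials reconnect the two through the identities
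\begin{equation}\label{eq:seely}
\oc(A\with B)=\oc A\otimes\oc B,\qquad \oc\top=1,\qquad \wn(A\oplus B)=\wn A\parr\wn B,\qquad \wn 0=\bot .
\end{equation}
Greco and Palmigiano \cite{GP} identify this connection as the chief obstacle to a uniform proof theory of linear logic, and overcome it by factoring each exponential into two adjoint connectives. In their algebraic semantics, an identity says that two formulas are interderivable. The identities \eqref{eq:seely} hold in a stronger sense: the proofs of the two directions are inverse to each other, so that the two sides are \emph{isomorphic} \cite{Seely}. By contrast, $A$ and $A\with A$ are interderivable but in general not isomorphic. Isomorphism is the relation which guarantees that two formulas have the same proofs, or two types the same programs.

It is then natural to ask whether \eqref{eq:seely} exhausts the interaction between the three families of connectives. Let the \emph{standard laws} be \eqref{eq:seely}, the commutative monoid laws of the four binary connectives, and the distributivity of the multiplicatives over the additives. The \emph{isomorphism problem} asks whether these laws generate all isomorphisms, and whether isomorphism is decidable. Both answers are positive for the multiplicative fragment \cite{BD} and for the multiplicative-additive fragment \cite{DL}. To our knowledge, the problem has remained open in the presence of exponentials, outside the polarized setting of \cite{Laurent}.

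In the present paper, we prove the following.
\begin{enumerate}
\item Isomorphism in full propositional linear logic, classical or intuitionistic, is undecidable. It is already undecidable whether a formula is isomorphic to $0$ (Theorem \ref{thm:undec}). In particular, the standard laws are incomplete.
\item The standard laws are complete for formulas without additive units, and more generally for formulas in which $\top$ and $0$ are kept apart from the exponentials. For these formulas isomorphism is decidable in exponential time (Theorem \ref{thm:main}). The intuitionistic laws are likewise complete without additive units (Theorem \ref{thm:int}).
\end{enumerate}
So every failure of the standard laws involves both an exponential and an additive unit. The unit $\top$ can absorb anything which is derived from a reusable hypothesis, and through this absorption provability enters the question of isomorphism. When no absorption is possible, the identity on a formula in normal form has \emph{exactly one} cut-free representative in a suitable calculus. This determines every isomorphism layer by layer.

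\paragraph{Structure of the paper.} In Section \ref{sec:prec}, we review earlier work and the ideas we borrow. In Section \ref{sec:sem}, we fix the semantics and prove undecidability. In Section \ref{sec:eq}, we present the standard laws and their normal forms, and in Section \ref{sec:calc} a calculus for these normal forms. In Section \ref{sec:prop}, we establish the properties of the calculus and derive completeness. Section \ref{sec:int} treats the intuitionistic variant, and Section \ref{sec:concl} discusses what remains open. Appendixes \ref{app:chu} and \ref{app:mod} collect the categorical background.

\section{Precursors of the present approach}\label{sec:prec}

The isomorphisms of cartesian closed categories are generated by finitely many laws, and are decidable \cite{Sol83,BDL}. The syntactic proof of this fact descends from Dezani's analysis of invertible $\lambda$-terms \cite{Dezani}, whose argument by head variables is the model for our Proposition \ref{prop:induction}. Finite axiomatizability is lost when sums are added \cite{FDB}. With an empty type one also meets the strictness of the initial object: in a cartesian closed category, an object with a morphism to $0$ is isomorphic to $0$ \cite{LS}. Strictness fails in linear logic, but our Lemma \ref{lem:collapse} shows that it survives for the formulas $\oc A\otimes\top$.

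On the linear side, Soloviev \cite{Sol93} treated symmetric monoidal closed categories, and Balat and Di Cosmo \cite{BD} multiplicative linear logic. Laurent \cite{Laurent} used games to treat polarized logic, where exponentials are present but the formation of formulas is restricted. The closest result to ours is that of Di Guardia and Laurent \cite{DL}, who prove the completeness of the standard laws for multiplicative-additive linear logic with all units. They use proof nets for the unit-free part, and handle the units by studying the proofs obtained from an identity by rule commutations. We owe to them the idea of studying this class of proofs on distributed formulas. We use no proof nets, and their theorem is a special case of Theorem \ref{thm:main}.

Our calculus combines Andreoli's two-zone sequents with his grouping of rules into phases \cite{Andreoli}. We need to know that its proofs are equal in all models only if they differ by permutations of rules. Results of this kind are known for the multiplicative-additive fragment \cite{CP,DL}. We prove the version we need by a proof-relevant form of Okada's semantic cut elimination \cite{Okada}, in the manner of normalization by evaluation \cite{ADHS}. The model is a Chu construction over modules, as in Shulman's envelopes \cite{Shulman}. Its exponential comes from an adjunction, following Benton \cite{Benton}; this is the decomposition on which the calculi of \cite{GP} are built.

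\section{Semantic environment for isomorphisms}\label{sec:sem}

In the present section, we recall what an isomorphism is, and then show how the exponentials and the additive units produce isomorphisms which depend on provability.

\subsection{Models and isomorphisms}

\emph{Classical formulas} are built from literals $X$, $X^\bot$ by means of $1,\bot,\top,0,\otimes,\parr,\with,\oplus,\oc,\wn$. Negation is defined by the De Morgan laws, and $A\lin B$ is $A^\bot\parr B$. \emph{Intuitionistic formulas} are built from atoms by means of $1,\top,0,\otimes,\lin,\with,\oplus,\oc$. Proofs are those of the usual sequent calculi, with cut.

\begin{definition}[cf.~\cite{Benton,Mellies}]
An \emph{intuitionistic model} consists of a symmetric monoidal closed category $\mathcal L$ with finite products and coproducts, a category $\mathcal S$ with finite products, and an adjunction $F\dashv U$ in which $F:\mathcal S\to\mathcal L$ is strong symmetric monoidal. The exponential is $\oc:=FU$. The model is \emph{classical} if $\mathcal L$ is $*$-autonomous.
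\end{definition}

Given a valuation of the atoms, formulas denote objects and proofs denote morphisms. We write $\pi\equiv\pi'$ if $\pi$ and $\pi'$ have the same denotation in every model of the logic at hand, under every valuation. We use the following standard facts \cite{Bierman,Mellies}. Cut elimination and the expansion of axioms preserve denotations. Each $\oc A$ is a commutative comonoid under contraction and weakening. Promoted proofs denote morphisms of coalgebras, and hence of comonoids.

\begin{definition}
Formulas $A$ and $B$ are \emph{isomorphic}, in symbols $A\cong B$, if there are proofs $f$ of $A\vdash B$ and $g$ of $B\vdash A$ such that $g\circ f\equiv\id_A$ and $f\circ g\equiv\id_B$, where $\circ$ is cut.
\end{definition}

A finer equality of proofs yields fewer isomorphisms. Hence our completeness theorems also hold for every finer equality which makes the standard laws isomorphisms.

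\subsection{The interaction of exponentials and additive units}

Everything in this subsection applies to both the classical and the intuitionistic logic.

\begin{lemma}\label{lem:collapse}
For every formula $A$, we have $\oc A\otimes\top\cong 0$ iff $\oc A\otimes\top\vdash 0$ is provable.
\end{lemma}

\begin{proof}
One direction is trivial. For the other, work in any model, let $S:=\oc A\otimes\top$, and let $h:S\to 0$ be the denotation of a proof. Let $c$ and $w$ be contraction and weakening on $\oc A$. Since $\top$ is terminal, the composite $S\xrightarrow{h}0\to\top$ equals $w\otimes\id_\top$. By the counit law, the composite
\[
S\xrightarrow{\ c\otimes\id\ }\oc A\otimes S\xrightarrow{\ \id\otimes h\ }\oc A\otimes 0\longrightarrow\oc A\otimes\top=S
\]
is therefore the identity. So $S$ is a retract of the initial object $\oc A\otimes 0$, and is itself initial. Hence $h$ is inverse to the unique morphism $0\to S$, which is the denotation of a proof.
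\end{proof}

In particular $\oc 0\otimes\top\cong 0$. The next example shows that the new isomorphisms are not all collapses to $0$.

\begin{example}\label{ex:second}
Let $D:=\oc(\top\lin 1)$. The morphisms $D\otimes A\to B$ form a symmetric monoidal category in which $\top$ is terminal. In this category dereliction provides $s:\top\to 1$, and $t\circ s=\id$ for the unique $t:1\to\top$. Hence $s\otimes\id_\top$ and $t\otimes\id_\top$ are mutually inverse, and $D\otimes\top\otimes\top\cong D\otimes\top$.
\end{example}

\begin{theorem}\label{thm:undec}
In classical and in intuitionistic propositional linear logic, isomorphism is $\Sigma^0_1$-complete. So is the problem whether a given formula is isomorphic to $0$.
\end{theorem}

\begin{proof}
Models form a finitely axiomatizable first-order class, so $\equiv$ and $\cong$ are recursively enumerable. For hardness we use the encoding of counter machines of \cite{LMSS}: in either logic, the halting problem reduces to the provability of sequents $\oc T\vdash B$ with $T$ and $B$ exponential-free. Given such $T$ and $B$, let
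\[
A:=T\with(\oc B\lin 0).
\]
We show that $\oc A\otimes\top\cong 0$ iff $\oc T\vdash B$ is provable.

If $\oc T\vdash B$ is provable, then so is $\oc T\vdash\oc B$, hence $\oc A\vdash 0$, hence $\oc A\otimes\top\vdash 0$. Lemma \ref{lem:collapse} then applies.

Suppose that $\oc T\vdash B$ is not provable. For exponential-free $C,D$, let $C\le D$ iff $\oc T,C\vdash D$ is provable. By weakening and contraction on $\oc T$, the quotient of this preorder is a bounded commutative residuated lattice $\mathcal L$, which is involutive in the classical case. In $\mathcal L$ we have $1\le T$ and $1\not\le B$, so $\top\neq 0$. Let $\mathcal S$ be the two-element chain, and let $F$ send its elements to $0$ and $1$. This makes $\mathcal L$ a model in which $\oc x=1$ if $1\le x$, and $\oc x=0$ otherwise. Let each atom denote its own class. Then $\oc B=0$, so $A=T$ and $\oc A=1$. Therefore $\oc A\otimes\top=\top\ne 0$.
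\end{proof}

\section{Equational presentation and normal forms}\label{sec:eq}

From here to the end of Section \ref{sec:prop}, the logic is classical. Let $=_\E$ be the congruence on formulas generated by the instances of the following \emph{standard laws} and of their De Morgan duals:
\[
\begin{array}{lll}
A\otimes(B\otimes C)=(A\otimes B)\otimes C\quad & A\otimes B=B\otimes A\quad & A\otimes 1=A\\[2pt]
A\oplus(B\oplus C)=(A\oplus B)\oplus C & A\oplus B=B\oplus A & A\oplus 0=A\\[2pt]
A\otimes(B\oplus C)=(A\otimes B)\oplus(A\otimes C)\quad & A\otimes 0=0 &\\[2pt]
\oc(A\with B)=\oc A\otimes\oc B & \oc\top=1. &
\end{array}
\]
Each law is an isomorphism and $\cong$ is a congruence, so $A=_\E B$ implies $A\cong B$.

\begin{definition}
Factors, monomials and polynomials are defined by simultaneous induction.
\begin{enumerate}
\item A \emph{linear factor} is a literal, or $P^\bot$ for a proper polynomial $P$. An \emph{exponential factor} is $\oc N^\bot$, that is $\oc(N^\bot)$, for a monomial $N$.
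\item A \emph{monomial} is a finite multiset of factors, read as their tensor product.
\item A \emph{polynomial} is a finite multiset of monomials, read as their sum. It is \emph{proper} unless it consists of one monomial, which consists of one linear factor.
\end{enumerate}
\end{definition}

The empty monomial is $1$ and the empty polynomial is $0$. We identify an improper polynomial with its only factor. Thus every polynomial is exactly one of the following: a literal, a proper polynomial $P$ (called \emph{positive}), or the dual $P^\bot$ of one (called \emph{negative}). Negation is an involution on polynomials.

\begin{proposition}\label{prop:nf}
For every formula $A$, a polynomial $\nf(A)=_\E A$ can be computed in exponential time, so that $A=_\E B$ iff $\nf(A)=\nf(B)$.
\end{proposition}

\begin{proof}
Define $\oplus$ and $\otimes$ on polynomials as in the free commutative semiring on the factors. If $A^\bot=\bigoplus_iN_i$, let $\oc A$ be the monomial $\bigotimes_i\oc N_i^\bot$. Define the other connectives by duality, and let $\nf$ be evaluation in this algebra. The algebra satisfies the standard laws, and each of its operations agrees with the corresponding connective up to $=_\E$. The size of the result of an operation is at most a constant times the product of the sizes of its arguments, which gives the time bound.
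\end{proof}

For instance, $\nf(\oc 0\otimes\top)$ has one monomial and $\nf(0)$ has none. So $\oc 0\otimes\top\cong 0$ does not follow from the standard laws.

\begin{definition}
A polynomial or monomial is \emph{tame} if none of the monomials occurring in it both has an exponential factor and contains the empty polynomial, at whatever depth. A formula $A$ is \emph{tame} if $\nf(A)$ is.
\end{definition}

Formulas without exponentials are tame. So are formulas without $\top$ and $0$, since the operations above never create an empty polynomial from nonempty ones.

Inductions will be on \emph{depth}. Literals have depth $0$. The depth of $P$ and of $P^\bot$ is one more than the largest depth of a monomial of $P$. The depth of a monomial is one more than the largest depth of its linear factors and of the monomials $N$ in its exponential factors. The empty maximum is $0$.

\section{A focused calculus for normal forms}\label{sec:calc}

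In the present section, we introduce a cut-free calculus in which a whole polynomial is decomposed by a single rule. Fix an enumeration of every multiset.

\subsection{Language}

A \emph{context} $C=(\Theta;\Gamma)$ has two finite zones. The first consists of variables $u:N$ typed by monomials, and the second of variables $x:A$ typed by polynomials. It stands for the sequent $\vdash\wn\Theta,\Gamma$. A comma denotes the union of contexts, and $\Theta$ also denotes $(\Theta;\varnothing)$. A \emph{renaming} of contexts consists of a function on the first zones and a bijection on the second zones, both preserving types. So renamings include weakening and contraction in the first zone. We often weaken tacitly.

The \emph{pattern} of a monomial
\begin{equation}\label{eq:mon}
M=L_1\otimes\dots\otimes L_k\otimes\oc N_1^\bot\otimes\dots\otimes\oc N_l^\bot\qquad(L_j\text{ linear})
\end{equation}
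is the context of fresh variables
\[
\pat M:=(u_1:N_1,\dots,u_l:N_l\ ;\ x_1:L_1^\bot,\dots,x_k:L_k^\bot).
\]

\subsection{Rules}

\emph{Focused proofs} and \emph{values} are defined simultaneously. A value $v=(\vec\pi;\vec\rho)$ of the monomial \eqref{eq:mon} over $(\Theta;\Gamma)$ consists of
\begin{itemize}
\item a partition of $\Gamma$ into possibly empty \emph{blocks} $\Gamma_1,\dots,\Gamma_k$ (so $\Gamma=\varnothing$ if $k=0$);
\item \emph{linear components} $\pi_j$, which are proofs of $(\Theta;\Gamma_j,y_j:L_j)$;
\item \emph{exponential components} $\rho_m$, which are proofs of $\Theta,\pat{N_m}$.
\end{itemize}
In the rules below, $P=\bigoplus_{i=1}^nM_i$ is a proper polynomial.
\[
\frac{}{\vdash\Theta;\,x:X,\,y:X^\bot}\ \Ax
\qquad\qquad
\frac{\vdash C,\pat{M_1}\quad\cdots\quad\vdash C,\pat{M_n}}{\vdash C,\,x:P^\bot}\ \Neg_x
\]
\[
\frac{v\text{ a value of }M_i\text{ over }C}{\vdash C,\,x:P}\ \Pos_{x,i}
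\qquad\qquad
\frac{v\text{ a value of }N\text{ over }C}{\vdash C}\ \Cop_u\quad(u:N\text{ in }C)
\]
We call $\Pos_{x,i}$ and $\Cop_u$ \emph{heads}. Variables which disappear in the conclusion of a rule are \emph{bound} by it, and their names are immaterial. Renamings act on proofs in the obvious way.

Each rule is derivable in linear logic. A proof of $C=(\Theta;\Gamma)$ denotes a morphism $\den C\to\bot$, where
\[
\den C:=\bigotimes_{u:N\in\Theta}\oc\den N^\bot\otimes\bigotimes_{x:A\in\Gamma}\den A^\bot .
\]
Note that $\den{\pat M}\cong\den M$. A value of $M$ over $C$ denotes the morphism $\den C\to\den M$ obtained by tensoring its linear components with the promotions of its exponential components, and contracting $\Theta$.

\subsection{Operations and permutations}

An \emph{operation} $o$ over $\Theta$ has a \emph{support} $\Delta$, which is a second zone, and an \emph{arity} $(C_i)_i$, which is a finite family of contexts. For any $C=(\Theta;\Gamma)$, it turns \emph{main premises} $\pi_i$ of $C,C_i$ into a proof $o(\pi_i)_i$ of $C,\Delta$. The variables of $\Gamma$ are \emph{passive}. There are two kinds of operations.
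\begin{enumerate}
\item The rule $\Neg_x$ is an operation with support $x:P^\bot$ and arity $(\pat{M_i})_i$.
\item A head, applied to a value from which one linear component $\pi_j$ has been omitted, is an operation with the single arity $y_j:L_j$. The remaining components are its \emph{side proofs}. Its support consists of their blocks, together with $x$ if the head is $\Pos_{x,i}$.
\end{enumerate}
We will often use the following observation.
\begin{itemize}
\item[($*$)] If the last rule of a proof is not $\Ax$, and $z$ is a variable of the second zone on which this rule does not act, then the rule is an operation with $z$ passive.
\end{itemize}
Indeed, in the case of a head, $z$ lies in the block of some linear component.

\begin{definition}
\emph{Permutation equivalence} $\sim$ is the congruence on focused proofs generated by the law
\begin{equation}\label{eq:perm}
o\big(o'(\pi_{ii'})_{i'}\big)_i\ \sim\ o'\big(o(\pi_{ii'})_i\big)_{i'},
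\end{equation}
for all operations $o,o'$ over the same $\Theta$ with disjoint supports. In particular, neither operation mentions a variable bound by the other.
\end{definition}

The relation $\sim$ is preserved by renamings. In a model, an operation acts by precomposition with a morphism $\den{\Theta;\Delta}\to\bigoplus_i\den{C_i}$, tensored with the identity of the remaining context. Therefore \emph{operations commute, up to $\equiv$, with cuts on passive variables}, and $\pi\sim\pi'$ implies $\pi\equiv\pi'$.

\section{Properties}\label{sec:prop}

\subsection{Focalization}

The following is Andreoli's theorem \cite{Andreoli}. We include a proof because we need denotations to be preserved.

\begin{lemma}\label{lem:foc}
Every proof of $\vdash\wn\Theta,\Gamma$ in linear logic is $\equiv$ to a focused proof of $(\Theta;\Gamma)$.
\end{lemma}

\begin{proof}
Let $A=\bigoplus_iM_i$ be any polynomial, with injections $\inj_i$. We make two observations.
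\begin{enumerate}
\item[(i)] Every focused proof of $C,x:A$ is built by operations, with $x$ passive, from proofs denoting $\inj_i\circ v$ for values $v$. Conversely, each $\inj_i\circ v$ is denoted by a focused proof.
\item[(ii)] Up to $\equiv$, the focused proofs of $C,x:A^\bot$ correspond to the families of focused proofs of $C,\pat{M_i}$, by cutting against the injections.
\end{enumerate}
If $A$ is improper, both are trivial: a proof of $C,x:A$ is itself a value, and the pattern is $x:A^\bot$. If $A$ is proper, follow $x$ upwards, using ($*$), until it is acted upon. For (i), one reaches rules $\Pos_{x,i}$. For (ii), one reaches rules $\Neg_x$, and keeps the $i$th premise of each.

Now take a cut-free proof with atomic axioms. Identify each formula with its normal form along the isomorphism built in Proposition \ref{prop:nf}, and argue by induction on the proof. Axioms become $\Ax$. Since operations commute with cuts on passive variables, (i) reduces the rules for $1$, $\oplus$, $\otimes$ and dereliction to the case of values. For $1$ take the empty value, and for $\oplus$ reindex the value. For $\otimes$, nest the operations of one premise inside those of the other, and concatenate the values. For dereliction, note that $\wn A$ is by (ii) the context $(u_i:M_i)_i$, and replace $\inj_i\circ v$ by $\Cop_{u_i}(v)$. By (ii), the rules for $\bot,\parr,\top,\with$ only regroup families of proofs, while weakening and contraction are renamings. Finally, (ii) turns the premise of a promotion into the exponential components of a value. A last application of (ii) moves $\wn\Theta$ to the first zone.
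\end{proof}

\subsection{Coherence}

In the present subsection, we build a model from which a focused proof can be read back up to $\sim$.

\begin{definition}
A \emph{module} $G$ assigns a set $G(C)$ to each context, functorially in renamings. It assigns to each operation $o$ over $\Theta$, with support $\Delta$ and arity $(C_i)_i$, maps
\[
o:\textstyle\prod_iG(C,C_i)\to G(C,\Delta)\qquad\text{for all }C=(\Theta;\Gamma),
\]
natural in renamings, so that:
\begin{enumerate}
\item[M1.] the action of $o$ depends only on the $\sim$-classes of its side proofs;
\item[M2.] the law \eqref{eq:perm} holds as an equation;
\item[M3.] if a linear side proof of $o$ is $o'(\pi_i)_i$, with its variable $y_j$ passive for $o'$, and $o_i$ is $o$ with this side proof replaced by $\pi_i$, then $o(a)=o'(o_i(a))_i$.
\end{enumerate}
A \emph{multilinear map} $G_1,\dots,G_n\to H$ is a natural family of maps
\[
G_1(\Theta;\Gamma_1)\times\dots\times G_n(\Theta;\Gamma_n)\to H(\Theta;\Gamma_1,\dots,\Gamma_n)
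\]
which is \emph{linear} in each argument, that is, commutes with the operations in that argument.
\end{definition}

The sets $R(C)$ of focused proofs of $C$ modulo $\sim$ form a module. Here M3 is an instance of \eqref{eq:perm}, in which the component $o'(\pi_i)_i$ is regarded as the main premise and $a$ as a side proof.

Let $\mathcal V$ be the category of modules and linear maps. Let $\mathcal S$ be the category of set-valued functors on first zones, and put $UG:=G(-;\varnothing)$. By Lemma \ref{lem:mod}, $\mathcal V$ is symmetric monoidal closed, complete and cocomplete, and $U$ has a strong symmetric monoidal left adjoint $F$. Hence the Chu category
\[
\mathcal M:=\mathrm{Chu}(\mathcal V,R)
\]
is a classical model (cf.~Appendix \ref{app:chu}). Its objects are pairs of modules $(A^+,A^-)$ with a bilinear map $(-\mid-):A^+,A^-\to R$. Negation swaps the two modules, and $(\oc A)^+=FU(A^+)$.

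We need the description of the negative part of an object $A_1\otimes\dots\otimes A_k\otimes\oc B_1\otimes\dots\otimes\oc B_l$. Its elements in a context $C$ are the \emph{forms} over $C$. A form consists of
\begin{itemize}
\item a map $\varphi(\vec a;\vec b)$ with values in $R$, whose arguments are $a_j\in A_j^+$ and $b_m\in UB_m^+$;
\item for each $j$, a map $\varphi_j$ with values in $A_j^-$, whose arguments are all of these except $a_j$.
\end{itemize}
All the maps are natural, are linear in the $a$'s, and add $C$ to the context of their arguments. Moreover, $(a_j\mid\varphi_j(\dots))=\varphi(\vec a;\vec b)$. The morphisms from this object to $\bot$ are the forms over the empty context.

\begin{theorem}\label{thm:coh}
For focused proofs $\pi,\pi'$ of the same context, $\pi\equiv\pi'$ iff $\pi\sim\pi'$.
\end{theorem}

\begin{proof}
One direction was noted in Section \ref{sec:calc}. For the other, interpret an atom $X$ in $\mathcal M$ as follows. Let $\den X^+$ be free on a generator $e_X$ in the context $x:X^\bot$, let $\den X^-$ be free on a generator $e_{X^\bot}$ in the context $y:X$, and let $(e_X\mid e_{X^\bot}):=\Ax$.

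\emph{Generic elements.} By induction on depth, we define:
\begin{itemize}
\item for each polynomial $A$, an element $e_A\in\den A^+$ in the context $x:A^\bot$;
\item for each monomial $M$, an element $g_M\in\den M^+$ in the context $\pat M$;
\item for each head $h$ which takes values of $M$, an element $k_h\in\den M^-$ in the context consisting of the variable of $h$.
\end{itemize}
Let $M$ be as in \eqref{eq:mon}. Put
\[
g_M:=e_{L_1}\otimes\dots\otimes e_{L_k}\otimes k_{\Cop_{u_1}}\otimes\dots\otimes k_{\Cop_{u_l}},
\]
where $k_{\Cop_{u_m}}$ is regarded as a generator of $FU(\den{N_m}^-)$. For $a\in\den{L_j}^+$ and $b\in U\den{N_m}^-$, put
\[
\overline a:=(a\mid e_{L_j^\bot}),\qquad\overline b:=(g_{N_m}\mid b).
\]
These are classes of proofs of the shape required of the $j$th linear and the $m$th exponential component of a value. The map $a\mapsto\overline a$ is linear. Let $k_h$ be the form
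\[
\varphi(\vec a;\vec b):=h(\overline a_1,\dots,\overline a_k;\overline b_1,\dots,\overline b_l),\qquad\varphi_j(\dots):=o_j(e_{L_j^\bot}).
\]
Here $o_j$ is the operation obtained from the value on the left by omitting $\overline a_j$, and it acts in the module $\den{L_j}^-$. This is well defined by M1. The map $\varphi$ is linear in each $a_j$ by \eqref{eq:perm}, and $\varphi_j$ is linear in the other $a$'s by M3. By the bilinearity of the pairing,
\[
(a_j\mid o_j(e_{L_j^\bot}))=o_j(\overline a_j)=\varphi(\vec a;\vec b),
\]
so $k_h$ is indeed a form. Finally, for a proper $P=\bigoplus_iM_i$ we have $\den P^+=\coprod_i\den{M_i}^+$ and $\den P^-=\prod_i\den{M_i}^-$. We put
\[
e_P:=\Neg_x(\inj_i\,g_{M_i})_i,\qquad e_{P^\bot}:=(k_{\Pos_{x,i}})_i .
\]

\emph{Reading back.} A focused proof $\pi$ of $C$ denotes a form. Evaluate it at the \emph{generic arguments}, namely $e_{A^\bot}$ for each $x:A$ and $k_{\Cop_u}$ for each $u:N$. The result $r(\pi)\in R(C)$ depends only on the denotation of $\pi$. So it suffices to show, by induction on $\pi$, that $r(\pi)$ is the class of $\pi$.

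For $\Ax$ this is the definition of the pairing. If $\pi=\Neg_x(\pi_i)_i$, the argument at $x$ is $\Neg_x(\inj_i\,g_{M_i})_i$, and $g_{M_i}$ is the tensor of the generic arguments of $\pat{M_i}$. By linearity in this argument, $r(\pi)=\Neg_x(r(\pi_i))_i$.

Let $\pi=h(v)$ with $v=(\vec\pi;\vec\rho)$. Then $r(\pi)=(\den v^+(\text{generic arguments})\mid k_h)$. The left entry is $a_1\otimes\dots\otimes a_k\otimes b_1\otimes\dots\otimes b_l$, where $a_j\in\den{L_j}^+$ and $b_m\in U\den{N_m}^-$ are the values of the transposes of $\den{\pi_j}$ and $\den{\rho_m}$ at the generic arguments. Pairing these with $e_{L_j^\bot}$ and $g_{N_m}$ supplies the missing generic arguments. Hence $\overline a_j=r(\pi_j)$ and $\overline b_m=r(\rho_m)$. By the definition of $k_h$,
\[
r(\pi)=h\big(r(\pi_1),\dots,r(\pi_k);r(\rho_1),\dots,r(\rho_l)\big),
\]
and the induction hypothesis concludes the proof.
\end{proof}

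\subsection{Rigidity of identities}

Over any first zone $\Theta$, we define the \emph{identity proof} $\id_A$ of $(\Theta;x:A^\bot,y:A)$, and the \emph{identity value} $\iota_M$ of $M$ over $\Theta,\pat M$. For a literal, $\id_A$ is $\Ax$. For a proper $P=\bigoplus_iM_i$,
\[
\id_P:=\Neg_x\big(\Pos_{y,i}(\iota_{M_i})\big)_i,
\]
and $\id_{P^\bot}$ is the same proof with $x$ and $y$ exchanged. For $M$ as in \eqref{eq:mon}, the value $\iota_M$ has blocks $\{x_j\}$, linear components $\id_{L_j}$, and exponential components $\Cop_{u_m}(\iota_{N_m})$. These are expansions of axioms, so they denote identities.

A polynomial or monomial is \emph{$\Theta$-tame} if it is tame and, in case $\Theta\neq\varnothing$, it neither is nor contains the empty polynomial. This property passes to the negation of a polynomial and to its monomials. If $M$ is $\Theta$-tame, then the $L_j$ and the $N_m$ are $(\Theta,\vec u)$-tame. A focused proof is \emph{rigid} if its $\sim$-class is a singleton.

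\begin{lemma}\label{lem:rigid}
If $A$ and $M$ are $\Theta$-tame, then $\id_A$ and $h(\iota_M)$, taken over $\Theta$, are rigid, for every head $h$ whose variable is not in $\pat M$.
\end{lemma}

\begin{proof}
The law \eqref{eq:perm} is symmetric. So it suffices to show that no subproof ends with an operation $o$ all of whose main premises end with one and the same operation $o'$, where $o'$ mentions no variable bound by $o$ and has its support among the passive variables of $o$. Apart from axioms, the subproofs are of two kinds.

\emph{A subproof $h'(\iota_{M'})$.} The main premise of $o$ is some $\id_{L_j}$. This is either an axiom, or, as $L_j$ is then negative, it ends with $\Neg_{y_j}$. But $y_j$ is bound by $o$.

\emph{A subproof $\Neg_x(\Pos_{y,i}(\iota_{M_i}))_{i\le n}$.} If $n\ge2$, the premises end with different heads. If $n=1$, then $o'$ is obtained by omitting a linear component of $\iota_{M_1}$. Since the polynomial is proper, $M_1$ has a second factor. Its component is a side proof of $o'$, and it mentions a variable of $\pat{M_1}$, which is bound by $o$. If $n=0$, the first zone is empty by tameness, and the only passive variable is $y:0$. No operation over the empty zone has its support contained in $\{y:0\}$.
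\end{proof}

The case $n=0$ is the only one which uses tameness. With a nonempty first zone, an operation with head $\Cop_u$ can be inserted below the rule for $\top$ and then permuted downwards. This is the syntactic counterpart of Lemma \ref{lem:collapse}.

\begin{corollary}\label{cor:rigid}
Let $\sigma$ be a rigid proof. Let $\tau\equiv\sigma$ be obtained by applying a rule of the focused calculus to arbitrary proofs of linear logic. Then $\sigma$ ends with the same rule, with the same blocks, and the premises of $\sigma$ are $\equiv$ to those of $\tau$.
\end{corollary}

\begin{proof}
Replace the premises of $\tau$ by focused proofs, using Lemma \ref{lem:foc}. The result is $\sim\sigma$ by Theorem \ref{thm:coh}, and hence equals $\sigma$.
\end{proof}

\subsection{Completeness}

A \emph{$\Theta$-morphism} $A\to B$ is a proof of $(\Theta;x:A^\bot,y:B)$. These are composed by cutting and then contracting $\Theta$, which gives the notion of \emph{$\Theta$-isomorphism}. If $A$ and $B$ are $\Theta$-isomorphic, then so are $A^\bot$ and $B^\bot$.

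Let $v=(\vec\pi;\vec\rho)$ be a value of a monomial with pattern $(\vec u;\vec x)$. For a proof $\sigma$, let $\sigma[v]$ be obtained by cutting each $x_j$ in its context against $\pi_j$, cutting each $u_m$ against the promotion of $\rho_m$, and contracting the first zones. We write $\sigma[\vec\rho]$ if only the $u_m$ are cut. Substitution into a value is componentwise. By Lemma \ref{lem:foc}, all results may be taken to be focused. Two values are $\equiv$ if they have the same blocks and their components are $\equiv$. The following laws are instances of cut elimination and axiom expansion, and so hold up to $\equiv$.
\begin{enumerate}
\item[S1.] Substitution commutes with every rule which does not act on a substituted variable.
\item[S2.] $\Cop_{u_m}(t)[\vec\rho]\equiv\rho_m[t[\vec\rho]]$.
\item[S3.] Substitution is associative, and identity values are its units.
\end{enumerate}
Monomials $M,M'$ are \emph{$\Theta$-matched} if there are a value $v$ of $M'$ over $\Theta,\pat M$ and a value $v'$ of $M$ over $\Theta,\pat{M'}$ such that $v'[v]\equiv\iota_M$ and $v[v']\equiv\iota_{M'}$.

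\begin{proposition}\label{prop:induction}
For every first zone $\Theta$,
\begin{enumerate}
\item if $\Theta$-tame polynomials $A,B$ are $\Theta$-isomorphic, then $A=B$;
\item if $\Theta$-tame monomials $M,M'$ are $\Theta$-matched, then $M=M'$.
\end{enumerate}
\end{proposition}

\begin{proof}
We prove both items, for all $\Theta$, by simultaneous induction on the depth of $A$ and of $M$. ``By rigidity'' refers to Lemma \ref{lem:rigid} and Corollary \ref{cor:rigid}.

\medskip\noindent\emph{Item 1.} Let $f:A\to B$ and $g:B\to A$ be mutually inverse and focused. Suppose that $f$ ends with a head. If the head does not act on $y:B$, then by ($*$) it is an operation with $y$ passive. So $g\circ f\equiv\id_A$ can be made to end with a head, which is impossible by rigidity. If the head acts on $y$, then $x:A^\bot$ is passive, and the same argument applies to $f\circ g$. Hence $f$ ends with $\Ax$ or $\Neg$, and likewise $g$.

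If either ends with $\Ax$, then $A$ and $B$ are the same literal. Otherwise, $f$ shows that $A$ is positive or $B$ is negative, and $g$ shows that $B$ is positive or $A$ is negative. So both are positive or both are negative. By duality, we may assume that $A=\bigoplus_iM_i$ and $B=\bigoplus_{i'}M'_{i'}$ are proper.

Let $f_i$ be a focused proof of $\Theta,\pat{M_i},y:B$ which is $\equiv f\circ\inj_i$. Then
\[
g\circ f_i\equiv\Pos_{y,i}(\iota_{M_i}).
\]
The proof $f_i$ is not an axiom, as $B$ is not a literal. If its last rule did not act on $y$, it would be an operation with $y$ passive. Then $g\circ f_i$ could be made to end with that operation, contradicting rigidity. So $f_i=\Pos_{y,i'}(v_i)$ for some $i'$ and $v_i$. Symmetrically, $g\circ\inj_{i'}\equiv\Pos_{y,i''}(v'_{i'})$. Hence
\[
\Pos_{y,i''}(v'_{i'}[v_i])\equiv g\circ f_i\equiv\Pos_{y,i}(\iota_{M_i}).
\]
By rigidity, $i''=i$ and $v'_{i'}[v_i]\equiv\iota_{M_i}$. By symmetry, $i\mapsto i'$ is a bijection, and $M_i$ and $M'_{i'}$ are $\Theta$-matched. Item 2 gives $M_i=M'_{i'}$, and so $A=B$.

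\medskip\noindent\emph{Item 2.} Let $M$ be as in \eqref{eq:mon}, and use primes for the data of $M'$. Let $v=(\vec\pi;\vec\rho)$ and $v'=(\vec\pi';\vec\rho')$ be the matching values. The exponential components of $v'[v]\equiv\iota_M$ give
\begin{equation}\label{eq:exp}
\rho'_m[\vec\rho]\equiv\Cop_{u_m}(\iota_{N_m})\qquad\text{for every }m.
\end{equation}
By S3, substituting first $\vec\rho'$ and then $\vec\rho$ therefore has no effect up to $\equiv$.

We first match the exponential factors. The context of $\rho'_m$ is $\Theta,\vec u',\pat{N_m}$, which does not contain $u_m$. If the last rule of $\rho'_m$ did not act on one of the $\vec u'$, then by S1 the left side of \eqref{eq:exp} could be made to end with that rule, contradicting rigidity. So $\rho'_m=\Cop_{u'_{m'}}(t)$ for some $m'$ and $t$. Symmetrically, $\rho_{m'}=\Cop_{u_{m''}}(s)$. By S2 and S1,
\[
\rho'_m[\vec\rho]\equiv\rho_{m'}[t[\vec\rho]]\equiv\Cop_{u_{m''}}\big(s[t[\vec\rho]]\big).
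\]
By \eqref{eq:exp} and rigidity, $m''=m$ and $s[t[\vec\rho]]\equiv\iota_{N_m}$. By symmetry, $m\mapsto m'$ is a bijection and $t[s[\vec\rho']]\equiv\iota_{N'_{m'}}$. Substituting $\vec\rho$ in the last equation gives $(t[\vec\rho])[s]\equiv\iota_{N'_{m'}}$. Thus $t[\vec\rho]$ and $s$ show that $N_m$ and $N'_{m'}$ are $(\Theta,\vec u)$-matched.

Because of the bijection, $\vec u$ is empty iff $\vec u'$ is. Hence the $L_j$, $N_m$, $L'_{j'}$ and $N'_{m'}$ are all $(\Theta,\vec u)$-tame. The induction hypothesis gives $N_m=N'_{m'}$.

We now match the linear factors. Let $\alpha(j)$ be the index of the block of $v$ which contains $x_j$, and define $\alpha'$ from $v'$ in the same way. In $v'[v]$, the variable $x_j$ lies in the block of index $\alpha'(\alpha(j))$. So $\alpha'\alpha$ is the identity, and symmetrically so is $\alpha\alpha'$. Hence all blocks are singletons. Writing $j'=\alpha(j)$, the linear components of the two matching equations read
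\[
\pi'_j[\vec\rho]\circ\pi_{j'}\equiv\id_{L_j},\qquad\pi_{j'}[\vec\rho']\circ\pi'_j\equiv\id_{L'_{j'}}.
\]
Substituting $\vec\rho$ in the second gives $\pi_{j'}\circ\pi'_j[\vec\rho]\equiv\id_{L'_{j'}}$. So $L_j$ and $L'_{j'}$ are $(\Theta,\vec u)$-isomorphic, and are equal by item 1. Therefore $M=M'$.
\end{proof}

\begin{theorem}\label{thm:main}
For tame formulas $A$ and $B$, we have $A\cong B$ iff $A=_\E B$, and this is decidable in exponential time. In particular, this holds for all formulas without $\top$ and $0$, and for all formulas without exponentials.
\end{theorem}

\begin{proof}
If $A\cong B$, then $\nf(A)\cong\nf(B)$ by Proposition \ref{prop:nf}. So $\nf(A)=\nf(B)$ by Proposition \ref{prop:induction} with $\Theta=\varnothing$, and $A=_\E B$. The converse was noted in Section \ref{sec:eq}. Equality of polynomials is isomorphism of labelled trees, which is decidable in polynomial time.
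\end{proof}

For formulas built from literals by $1,\bot,\otimes,\parr,\oc,\wn$, computing the normal form uses only associativity, commutativity and the unit laws of $\otimes$ and $\parr$. Hence these laws alone generate the isomorphisms of multiplicative-exponential linear logic.

\section{The intuitionistic variant}\label{sec:int}

Consider intuitionistic formulas without $\top$ and $0$. Let $\E_i$ consist of the associativity and commutativity of $\otimes,\oplus,\with$, the law $A\otimes1=A$, the distributivity of $\otimes$ over $\oplus$, the law $\oc(A\with B)=\oc A\otimes\oc B$, and
\[
\begin{array}{ll}
(A\otimes B)\lin C=A\lin(B\lin C) & 1\lin A=A\\[2pt]
A\lin(B\with C)=(A\lin B)\with(A\lin C)\quad & (A\oplus B)\lin C=(A\lin C)\with(B\lin C).
\end{array}
\]

\begin{theorem}\label{thm:int}
Two intuitionistic formulas without $\top$ and $0$ are intuitionistically isomorphic iff they are equal modulo $\E_i$.
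\end{theorem}

\begin{proof}
The laws are isomorphisms in every intuitionistic model. For the converse, we define intuitionistic normal forms by simultaneous induction.
\begin{itemize}
\item A \emph{product} is a multiset of atoms, proper conjunctions, and formulas $\oc K$ with $K$ a clause.
\item A \emph{sum} is a nonempty multiset of products. It is proper unless it is a single atom or a single proper conjunction.
\item A \emph{clause} is $M\lin H$, with $M$ a product and $H$ an atom or a proper sum.
\item A \emph{conjunction} is a nonempty multiset of clauses. It is proper unless it is a single clause with $M$ empty.
\end{itemize}
A \emph{normal form} is an atom, a proper sum or a proper conjunction. Each can be presented both as a sum and as a conjunction. The laws $\E_i$ compute $\otimes$ and $\oplus$ on sums, $\with$ and $\oc$ on conjunctions, and $\lin$ from a sum to a conjunction. So every formula equals a normal form modulo $\E_i$.

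Read classically, a clause $M\lin H$ is the dual of the monomial $M\otimes H^\bot$, in which $H^\bot$ is a linear factor. Thus each normal form is a polynomial in which $0$ does not occur. Proper sums are positive and proper conjunctions are negative. Every classical model is an intuitionistic model. So, by Proposition \ref{prop:induction}, isomorphic normal forms give the same polynomial.

It remains to recover a normal form from its polynomial. For this it suffices to recognize the factor $H^\bot$ in each monomial $M\otimes H^\bot$. Define an integer $c$ on polynomials by $c(X)=0$, $c(A^\bot)=1-c(A)$ and $c(\oc N^\bot)=0$, taking sums over factors and maxima over monomials. By induction, $c=0$ on every intuitionistic normal form. Hence $H^\bot$ is the only factor of $M\otimes H^\bot$ with $c=1$.
\end{proof}

\section{Conclusions}\label{sec:concl}

\paragraph{Results.} The identities \eqref{eq:seely} account for all isomorphisms in which the exponentials take part, provided that the additive units are absent. Once these units are admitted, isomorphism is as hard as provability. So isomorphism is decidable if either the exponentials or the additive units are removed, and undecidable in the full logic. In the fragment without additive units, it is decidable although provability is not.

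\paragraph{The full logic.} Theorem \ref{thm:undec} excludes a decision procedure, and hence any computable system of normal forms. It does not exclude a finite equational axiomatization, and we do not know whether one exists. Such an axiomatization would have to account for Example \ref{ex:second} as well as Lemma \ref{lem:collapse}. We also leave open the fragment with exponentials and additive units but without $\with$ and $\oplus$. The encoding behind Theorem \ref{thm:undec} uses a binary additive, and provability in the multiplicative-exponential fragment has recently been shown to be decidable \cite{BLS}.

\paragraph{Further directions.} The calculi of \cite{GP} also cover bi-intuitionistic, affine and relevant variants, with distributive additives, as well as exponentials which control exchange and associativity. For each variant, once an equality of proofs is fixed, the method used here suggests a concrete test: determine which permutations apply to an expanded identity.

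\appendix

\section{Background on the Chu construction}\label{app:chu}

Let $\mathcal V$ be a symmetric monoidal closed category with unit $I$, finite limits and finite coproducts, and let $R$ be an object. An object of $\mathrm{Chu}(\mathcal V,R)$ is a pair $(A^+,A^-)$ with a morphism $A^+\otimes A^-\to R$. A morphism $A\to B$ is a pair of morphisms $A^+\to B^+$ and $B^-\to A^-$ which are adjoint with respect to the pairings.

This category is $*$-autonomous and has finite products and coproducts \cite{Chu,Barr}. Negation swaps the two components. The unit is $(I,R)$, and $A\oplus B=(A^+\amalg B^+,A^-\times B^-)$. For the tensor product, $(A\otimes B)^+=A^+\otimes B^+$, and $(A\otimes B)^-$ is the pullback of
\[
(A^+\lin B^-)\longrightarrow\big((A^+\otimes B^+)\lin R\big)\longleftarrow(B^+\lin A^-).
\]
The functor $JG:=(G,G\lin R)$ is strong symmetric monoidal and left adjoint to $(-)^+$. So, if $F\dashv U$ is an adjunction between a cartesian category and $\mathcal V$, with $F$ strong symmetric monoidal, then the composite adjunction makes $\mathrm{Chu}(\mathcal V,R)$ a classical model, with $\oc A=JFU(A^+)$.

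Iterating the pullback gives the description of forms used in Section \ref{sec:prop}. No component $\varphi_j$ is needed for a factor of the shape $JG$, since that component is the transpose of $\varphi$.

\section{The category of modules}\label{app:mod}

The following is a many-sorted instance of the familiar fact that commutative theories have closed categories of algebras (cf.~\cite{Kock}).

\begin{lemma}\label{lem:mod}
The category $\mathcal V$ of modules is complete, cocomplete and symmetric monoidal closed, with tensor products representing multilinear maps. The functor $U:\mathcal V\to\mathcal S$ has a strong symmetric monoidal left adjoint $F$. A multilinear map is given, in an argument $FS$, by an arbitrary natural map on the generators $S$.
\end{lemma}

\begin{proof}
Modules are the algebras of an equational theory with one sort for each context. So all limits and colimits exist, and modules can be presented by generators and relations. Multilinear maps compose, and form a symmetric multicategory.

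For modules $G,H$, let $(G\lin H)(\Theta;\Gamma)$ be the set of natural and linear families of maps
\[
\varphi:G(\Theta';\Gamma')\to H(\Theta';\Gamma,\Gamma'),
\]
indexed by the renamings $\Theta\to\Theta'$ and the zones $\Gamma'$. Let operations act pointwise, so that $o(\varphi_i)_i$ sends $a$ to $o(\varphi_i(a))_i$. This family is linear in $a$ by M2 in $H$, and M1--M3 are inherited from $H$. Currying is then a bijection between the multilinear maps $\vec G,G\to H$ and the multilinear maps $\vec G\to(G\lin H)$.

The module generated by the tuples $a_1\otimes\dots\otimes a_n$, subject to naturality and linearity in each entry, represents the multilinear maps out of $G_1,\dots,G_n$. By currying, this universal property persists in the presence of further arguments. Hence $\mathcal V$ is symmetric monoidal closed.

For $S\in\mathcal S$, let $FS$ be generated by the elements of $S(\Theta)$, placed in the context $(\Theta;\varnothing)$, subject to naturality. Then $F\dashv U$, and currying gives the last claim of the lemma. Let $H^S(\Theta;\Gamma)$ be the set of natural families of maps $S(\Theta')\to H(\Theta';\Gamma)$, indexed by the renamings $\Theta\to\Theta'$. This is a module under pointwise operations. The bilinear maps $FS',FS\to H$ correspond to the linear maps $FS'\to H^S$, and hence to the natural maps $S'\times S\to UH$. The same holds for any number of arguments, including none, and compatibly with composition and symmetry. So $F$ is strong symmetric monoidal.
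\end{proof}

\end{document}
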